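\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Next}{\mathsf{X}\,}
\newcommand{\Until}{\mathbin{\mathsf{U}}}

\title{A Short Proof that LTL Model Checking for Three-Dimensional
Linear Dynamical Systems is in EXPSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a rational square matrix of dimension at most three, $s$ a
rational vector, and $\varphi$ an LTL formula over semialgebraic
predicates. Karimov, Ouaknine, and Worrell showed that one can decide in
exponential space whether the orbit $\langle s,Ms,M^2s,\ldots\rangle$
satisfies $\varphi$. We give a short proof of their theorem, including the
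complexity bound. It rests on one property of the word traced out by the
orbit: from any position, a pattern of length $\ell\ge2$ either appears
within $\ell^C$ steps or never appears again, where $C$ is exponential in
the size of the input. One argument and one algorithm cover all
configurations of eigenvalues.
\end{abstract}

\section{Introduction}

A matrix $M\in\Q^{d\times d}$ and a vector $s\in\Q^d$ define a
\emph{discrete linear dynamical system}, whose \emph{orbit} is the sequence
$\langle s,Ms,M^2s,\ldots\rangle$. Early algorithmic work on these systems
asked whether the orbit reaches a given target. Kannan and
Lipton~\cite{KL86} settled the case of a single point. Chonev \emph{et
al.}~\cite{COW15} treated polyhedra in dimension three, and found that
dimension four runs into open problems in Diophantine approximation.
Almagor \emph{et al.}~\cite{AOW19,AOW21} went on to semialgebraic targets in
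dimension three.

Karimov, Ouaknine, and Worrell~\cite{KOW20} passed from reachability to
arbitrary LTL properties over semialgebraic predicates, and proved that for
$d\le3$ these can be checked in exponential space. In the main case of their
proof the orbit is governed by an irrational rotation of the circle. They
attach a finite union of arcs to every subformula, follow the endpoints of
these arcs through the temporal operators, and solve a coupled recursion
between the lengths of the arcs and the ``retraction depths'' of their
endpoints. Real eigenvalues and rational rotations are analysed separately
and handled by a second algorithm.

\medskip\noindent\textbf{Main contributions.}
We give a simpler proof of the same theorem. We show that a pattern of
length $\ell$ which is still to appear along the orbit does so within
$\ell^C$ steps (Theorem~\ref{thm:ap}). A short induction then shows that a
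formula of temporal depth $D$ depends only on the next $2^{C^D}$ steps
(Lemma~\ref{lem:local}), so that it can be evaluated by bounded search.

The savings come from three sources.
\begin{enumerate}
\item The number theory is applied to finite patterns, never to formulas.
No subset of the circle is attached to a subformula, and there are no
endpoints to follow through the temporal operators. Theorem~\ref{thm:ap} and
Lemma~\ref{lem:local} take the place of Sections~4.3 and~4.4 and Appendix~D
of~\cite{KOW20}.
\item One closed form serves for all matrices, including singular and
non-diagonalisable ones. This removes Section~5, Appendices~A and~B, and the
second algorithm of~\cite{KOW20}.
\item The number $2^{C^D}$ has exponentially many bits even when $C$ is
itself exponential. We can therefore allow our algebraic numbers exponential
logarithmic height, and a count of terms replaces the size estimates in
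Appendix~C of~\cite{KOW20}.
\end{enumerate}

We use without proof only textbook properties of heights, Baker's theorem
for two logarithms, and the polynomial-space algorithm for the existential
theory of the reals. The last two are also used in~\cite{KOW20}. Three
arguments are borrowed, and are given here in full. The rotation argument of
Lemma~\ref{lem:rotation} and the evaluation procedure of
Section~\ref{sec:algorithm} come from~\cite{KOW20}. The dominant-term
argument of Lemma~\ref{lem:letters} follows~\cite{AOW19,AOW21} and goes back
to~\cite{MST84,Ver85}.

The closest later work is based on Sem\"enov's almost-periodic
words~\cite{Sem80,Sem84}, which Almagor \emph{et al.}~\cite{AKKOW21} brought
to linear dynamical systems. Karimov \emph{et al.}~\cite{KLOPVWW22} proved
that all $\omega$-regular properties are decidable in dimension three;
see~\cite{BKNOVW25,Vah26} for further developments, and Karimov's
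thesis~\cite{Kar23} for a quantitative treatment. The idea of studying return
times of patterns is taken from this line of work, and we claim no novelty
for the fact that they can be bounded. Those works obtain decidability for a
richer logic. For LTL, however, their route requires, beyond the analysis of
the word, both Sem\"enov's theorem on runs of automata and a translation of
the formula into a deterministic automaton. The translation is doubly
exponential in the worst case, so even an exponential-space procedure for
automata does not directly give the bound of~\cite{KOW20}.
Lemma~\ref{lem:local} replaces both steps. It is a quantitative form, for
LTL, of a phenomenon known from Sem\"enov's work on first-order
theories~\cite{Sem80} and studied for the $\mu$-calculus by Lehr and
Bruse~\cite{LB26}.

\section{Mathematical background}

We write $\T$ for the unit circle in $\mathbb{C}$. Logarithms are natural.
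For an infinite word $w=w_0w_1\cdots$ we write $w[m,n)$ for the factor
$w_m\cdots w_{n-1}$, and $w[n,\infty)$ for the suffix starting at $n$.

\subsection{Algebraic numbers}

By the \emph{height} $h(\alpha)$ of an algebraic number we mean its absolute
logarithmic Weil height. The height of a rational number is at most its bit
length. The following facts are standard; see \cite[Chapter~1]{BG06} and,
for (H2), \cite[Theorem~VIII.5.9]{Sil09}. Here $\alpha,\beta$ are non-zero
algebraic numbers and $j\in\mathbb{Z}$.
\begin{itemize}
\item[(H1)] $h(\alpha\beta)\le h(\alpha)+h(\beta)$,
\ $h(\alpha\pm\beta)\le h(\alpha)+h(\beta)+\log2$,
\ $h(\alpha^j)=|j|h(\alpha)$, and $h(\overline\alpha)=h(\alpha)$.
\item[(H2)] Every root of a non-zero polynomial $a_0+\cdots+a_mx^m$ with
algebraic coefficients has height at most $m+\sum_ih(a_i)$.
\item[(H3)] $\bigl|\log|\alpha|\bigr|\le\deg(\alpha)\,h(\alpha)$
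(Liouville's inequality).
\item[(H4)] There is an even integer $P>0$ such that every $\alpha$ of degree
at most $24$ satisfies $\alpha^P=1$ or $h(\alpha)\ge1/P$.
\end{itemize}
Fact (H4) holds because only finitely many such $\alpha$ have height below
$1$ (Northcott), and those of height $0$ are roots of unity (Kronecker). The
absolute constant $P$ is fixed from now on.

\subsection{Number-theoretic bounds}

We need the following case of Baker's theorem.

\begin{theorem}[Baker, in Matveev's form~\cite{Mat00}]\label{thm:baker}
There is an absolute constant $\kappa$ with the following property. Let
$H,t\ge2$, let $\alpha,\beta$ be non-zero algebraic numbers whose degrees and
heights are at most $H$, and let $j$ be an integer with $|j|\le t$. Then
$|\alpha^j\beta-1|$ is either zero or at least $t^{-H^\kappa}$.
\end{theorem}

Indeed, when $\alpha^j\beta\ne1$, Matveev's estimate as stated in
\cite[Theorem~9.4]{BMS06} bounds $-\log|\alpha^j\beta-1|$ by an absolute
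constant times $\Delta^2(1+\log\Delta)(\Delta H+\pi)^2(1+\log2t)$, where
$\Delta=[\Q(\alpha,\beta):\Q]\le H^2$.

The next lemma turns a lower bound of this kind into an upper bound on the
time that a rotation takes to enter an arc.

\begin{lemma}\label{lem:rotation}
Let $E,t$ be positive integers, and let $\gamma\in\T$ satisfy
$|\gamma^q-1|\ge q^{-E}$ for all integers $q\ge2$. For every $x\in\T$ and
every open arc $J$ of length at least $1/t$, there is a multiple $m$ of $P$
with $0\le m\le(7Pt)^{E+2}$ and $\gamma^mx\in J$.
\end{lemma}

\begin{proof}
Two of the points $\gamma^{Pi}$, $0\le i\le7t$, are at arc distance less than
$1/t$. Hence for some positive multiple $q\le7Pt$ of $P$, multiplication by
$\gamma^q$ is a rotation through an angle of absolute value less than $1/t$
and at least $q^{-E}$. Applied repeatedly to $x$, it completes a full turn
within $7q^E$ steps and cannot jump over $J$. This gives
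$m\le7q^{E+1}\le(7Pt)^{E+2}$.
\end{proof}

\section{The LTL Model-Checking Problem}

An instance consists of $M\in\Q^{d\times d}$ and $s\in\Q^d$ with $d\le3$,
together with a formula generated by
\[
\varphi::=\;p>0\;\mid\;\neg\varphi\;\mid\;\varphi\land\varphi\;\mid\;
\Next\varphi\;\mid\;\varphi\Until\varphi,
\qquad p\in\mathbb{Z}[x_1,\ldots,x_d].
\]
This syntax loses no generality: a semialgebraic predicate is a Boolean
combination of \emph{atoms} $p>0$, and disjunction and release are the duals
of conjunction and until. Let $I\ge2$ be the total bit length of $M$, $s$,
and $\varphi$. As in~\cite{KOW20}, polynomials are encoded densely, so each
has degree at most $I$. We call a quantity \emph{exponential} if it is at
most $2^{I^c}$ for a constant $c$ independent of the instance.

The \emph{word of the instance} is $w=w_0w_1\cdots$, where $w_n$ is the set
of atoms of $\varphi$ that are true at $M^ns$. We write $n\models\psi$ if
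$w[n,\infty)$ satisfies $\psi$. Thus $n\models\Next\psi$ means
$n+1\models\psi$, and $n\models\psi_1\Until\psi_2$ means that $\psi_2$ holds
at some $m\ge n$ and $\psi_1$ holds throughout $[n,m)$. The problem is to
decide whether $0\models\varphi$. We prove the following result, which is
Theorem~3 of~\cite{KOW20}.

\begin{theorem}\label{thm:main}
In dimension at most three, the LTL Model-Checking Problem can be decided in
space exponential in $I$.
\end{theorem}

All that the algorithm needs to know about the long-term behaviour of $w$ is
a quantitative form of Sem\"enov's almost periodicity.

\begin{definition}
Let $C\ge2$ be an integer. An infinite word $w$ is \emph{almost periodic with
exponent $C$} if, for all $n\ge0$ and $\ell\ge2$, every factor of
$w[n,\infty)$ of length $\ell$ is a factor of $w[n,n+\ell^C)$.
\end{definition}

A factor is allowed to occur only finitely often, so the definition also
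covers the irregular initial segment of the orbit.

\section{The word of an instance is almost periodic}

\subsection{Preliminary analysis}

The matrix $M$ has at most one pair $\lambda,\overline\lambda$ of non-real
eigenvalues. Hence the field $K$ generated by the eigenvalues, their moduli,
and $\mathrm{i}$ has degree at most $6\cdot2\cdot2=24$. It is closed under
complex conjugation.

If there is such a pair and $(\lambda/|\lambda|)^P\ne1$, put
$\gamma=\lambda/|\lambda|$. Otherwise the orbit involves no irrational
rotation, and we supply a dummy one by putting $\gamma=(3+4\mathrm{i})/5$.
This number is not an algebraic integer, and so not a root of unity. In both
cases $\gamma\in K\cap\T$, and $h(\gamma)\ge1/P$ by (H4). Every non-zero
eigenvalue can now be written
\[
\mu=|\mu|\,\zeta\,\gamma^e,\qquad \zeta^P=1,\quad e\in\{-1,0,1\},
\]
with $e=0$ if $\mu$ is real.

By the Jordan normal form, for $n\ge3$ each coordinate of $M^ns$ is a sum of
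at most three terms $an^j\mu^n$, where $\mu$ is a non-zero eigenvalue and
$j\ge0$ is less than its multiplicity. The coefficients $a$ are the unique
solution of the linear equations obtained from $n=3,4,5$. By (H1), (H2), and
Cramer's rule, the numbers $\mu$, $|\mu|$, $\gamma$, and $a$ are elements of
$K$ of height $O(I)$.

Fix an atom $p>0$ and a residue class modulo $P$. On this class each
$\zeta^n$ is constant. Multiplying out $p(M^ns)$ therefore gives
exponentially many terms $a\,r^nn^j\gamma^{en}$, where $a,r\in K$ have height
$O(I^2)$, $r>0$, $0\le j\le2I$, and $|e|\le I$. Since the sum is real, we may
replace each $a\gamma^{en}$ by its real part
$(a\gamma^{en}+\overline a\gamma^{-en})/2$. Grouping the terms by $(r,j)$, we
obtain, for all $n\ge3$ in the class,
\begin{equation}\label{eq:form}
p(M^ns)=\sum_{i=1}^k r_i^n\,n^{j_i}f_i(\gamma^n).
\end{equation}
Here $k\ge0$, the pairs $(r_i,j_i)$ are strictly decreasing in lexicographic
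order, and each $f_i\in K[x,x^{-1}]$ is non-zero, is real-valued on $\T$, and
has its exponents in $[-I,I]$. The coefficients of the $f_i$ have exponential
height by (H1).

We shall need one more consequence of $d\le3$:
\begin{equation}\label{eq:tie}
\text{if $r_i=r_1$ for some $i>1$, then $f_1$ is constant.}
\end{equation}
Indeed, in that case $j_1>0$, so $M$ has a repeated eigenvalue. All its
eigenvalues are then real, and every exponent $e$ above is zero.

Let $Z$ be the finite set consisting of $1$ and the non-zero complex roots of
$f_1$, taken over all atoms and residue classes with $k\ge1$. By (H1) and
(H2), the elements of $Z$ and their quotients have exponential degree and
height. We can therefore fix an exponential integer $E\ge7PI$ with the
following three properties.
\begin{itemize}
\item[(a)] In every expansion~\eqref{eq:form} we have $k\le E$, $j_i\le E$,
and $|f_i|\le2^E$ on $\T$. The non-zero coefficients of $f_1$ have modulus at
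least $2^{-E}$, and $1-r_i/r_1$ is either zero or at least $2^{-E}$.
\item[(b)] $\gamma^n\notin Z$ for all $n\ge E$.
\item[(c)] For all $y,z\in Z$, $t\ge2$, and integers $j$ with $|j|\le t$, the
number $|\gamma^jy/z-1|$ is either zero or at least $t^{-E}$.
\end{itemize}
Property (a) follows from (H1) and (H3), property (b) from
$h(\gamma^n)\ge n/P$, and property (c) from Theorem~\ref{thm:baker}.

\subsection{On single letters}

Put $N=16^E$. From time $N$ onwards, the letter $w_n$ can be read off from
$n\bmod P$ and the position of $\gamma^n$ relative to $Z$.

\begin{lemma}\label{lem:letters}
Let $n,n'\ge N$ be congruent modulo $P$. If $\gamma^n$ and $\gamma^{n'}$ lie
on an arc of $\T$ that avoids $Z$, then $w_n=w_{n'}$.
\end{lemma}

\begin{proof}
Fix an atom $p>0$ and consider~\eqref{eq:form} for the class of $n$ and $n'$.
If $k=0$, the atom is false at both times. Otherwise $f_1$ has constant sign
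on the arc, so it suffices to show that the first term of~\eqref{eq:form}
determines the sign of the sum whenever $n\ge N$.

Write $f_1(x)=ax^e\prod_z(1-x/z)$, where $a$ is the coefficient of the lowest
power of $x$ and the product has at most $2I$ factors, each with $z\in Z$. By
(a), (b), and (c) with $y=1$,
\[
|f_1(\gamma^n)|\ge2^{-E}n^{-2IE}.
\]
For $i>1$, let $\varepsilon_i$ be the absolute value of the ratio of the
$i$th term to the first. Note that $E4^E<n$. If $r_i=r_1$, then $j_i<j_1$ and
$f_1$ is constant by~\eqref{eq:tie}, so $E\varepsilon_i\le E4^E/n<1$. If
$r_i<r_1$, then
\[
E\varepsilon_i\le E4^En^{(2I+1)E}(1-2^{-E})^n
\le n^{E^2}\exp(-n/2^E)<1,
\]
because $n/\log n>\sqrt n\ge4^E\ge E^22^E$. As $k\le E$, we conclude that
$\sum_{i>1}\varepsilon_i<1$.
\end{proof}

\subsection{On factors}

\begin{theorem}\label{thm:ap}
The word $w$ is almost periodic with exponent $C=2(E+1)^2$.
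\end{theorem}

\begin{proof}
Let $\ell\ge2$ and $m\ge n$. We shall find an occurrence of $w[m,m+\ell)$ at
a position $m'$ with
\begin{equation}\label{eq:position}
n\le m'\le n+N+P+(7P\ell^E)^{E+2}.
\end{equation}
This suffices: each of $\ell$, $N$, $P$, and $(7P\ell^E)^{E+2}$ is at most
$\ell^{2E(E+2)}=\ell^{C-2}$, so $m'+\ell\le n+\ell^C$.

If $m<N$, take $m'=m$. Otherwise cut the circle at the points
\[
\gamma^{-j}z,\qquad z\in Z\cap\T,\quad0\le j<\ell,
\]
which include $1$ and $\gamma^{-1}$. Since
$|\gamma^{-i}y-\gamma^{-j}z|=|\gamma^{j-i}y/z-1|$, property (c) shows that
distinct cut points are at least $\ell^{-E}$ apart. By (b), $\gamma^m$ is not
a cut point. It therefore lies in an open arc $J$ of length at least
$\ell^{-E}$ that contains no cut point.

Choose $m_0\equiv m\pmod P$ in $[n+N,n+N+P)$. As $\gamma$ is not a root of
unity, (c) with $y=z=1$ gives the hypothesis of Lemma~\ref{lem:rotation}.
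Applying that lemma with $x=\gamma^{m_0}$ and $t=\ell^E$, we obtain
$m'\ge m_0$ such that~\eqref{eq:position} holds, $m'\equiv m\pmod P$, and
$\gamma^{m'}\in J$. For $0\le j<\ell$, the arc $\gamma^jJ$ avoids $Z$ and
contains both $\gamma^{m+j}$ and $\gamma^{m'+j}$. Hence $w_{m+j}=w_{m'+j}$ by
Lemma~\ref{lem:letters}.
\end{proof}

\section{Model-checking algorithm and its complexity}\label{sec:algorithm}

The \emph{depth} of a formula is the nesting depth of its temporal operators.
Put $L_D=2^{C^D}$, so that $L_0=2$ and $L_{D+1}=L_D^C$. The next lemma holds
for every word that is almost periodic with exponent $C$.

\begin{lemma}\label{lem:local}
Let $\psi$ have depth at most $D$, and let $n,n'\ge0$.
\begin{itemize}
\item[(i)] If $w[n,n+L_D)=w[n',n'+L_D)$, then $n\models\psi$ if and only if
$n'\models\psi$.
\item[(ii)] If $\psi$ holds at some position $m\ge n$, then the least such
$m$ satisfies $m+L_D\le n+L_{D+1}$.
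\end{itemize}
\end{lemma}

\begin{proof}
For each $D$, statement (i) implies (ii). Indeed, by almost periodicity the
factor $w[m,m+L_D)$ occurs at some $m'\ge n$ with $m'+L_D\le n+L_{D+1}$. Then
$m'\models\psi$ by (i), and so $m\le m'$.

We prove (i) by induction on $D$. It holds for atoms and is preserved by
Boolean connectives. It thus remains to prove it, with $D+1$ in place of $D$,
for $\Next\psi_1$ and $\psi_1\Until\psi_2$, where $\psi_1,\psi_2$ have depth
at most $D$. The first case follows from $1+L_D\le L_{D+1}$.

For the second, suppose that $n\models\psi_1\Until\psi_2$ and
$w[n,n+L_{D+1})=w[n',n'+L_{D+1})$. Let $m\ge n$ be least with
$m\models\psi_2$, so that $\psi_1$ holds throughout $[n,m)$. By (ii), the
factors of length $L_D$ starting at $n,\ldots,m$ all lie inside
$w[n,n+L_{D+1})$. They therefore equal those starting at $n',\ldots,m'$,
where $m'=n'+m-n$. By the induction hypothesis, $\psi_1$ holds throughout
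$[n',m')$ and $\psi_2$ holds at $m'$. Thus $n'\models\psi_1\Until\psi_2$, and
the converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exponent $C$ of Theorem~\ref{thm:ap} is at most $2^{I^c}$ for an absolute
integer constant $c$. The algorithm computes
\[
B=2^{2^{I^{c+1}}}\ge L_I
\]
and decides whether $0\models\varphi$ by recursion on the formula. Boolean
connectives and $\mathsf{X}$ are evaluated according to their definitions. To
decide whether $n\models\psi_1\Until\psi_2$, it searches $m=n,\ldots,n+B$ for
the first position at which $\psi_2$ holds or $\psi_1$ fails. It answers yes
exactly when it finds such a position and $\psi_2$ holds there. Since
$\psi_2$ has depth less than $I$, Lemma~\ref{lem:local}(ii) shows that this
is correct.

The recursion has depth at most $I$, and every position it visits is at most
$IB$, a number with exponentially many bits. It remains to decide an atom
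$p(M^ns)>0$ for $n\le IB$. Repeated squaring obtains $M^n$ with $O(\log IB)$
matrix multiplications. Introduce a real variable for each entry of each
intermediate matrix, and express the multiplications by quadratic equations.
This turns $p(M^ns)>0$ into an existential sentence over the reals of size
polynomial in $I+\log B$. Such sentences can be decided in space polynomial
in their size~\cite{Can88}. The whole computation therefore runs in
exponential space.
\end{proof}

\section{Conclusion}

We have derived the theorem of~\cite{KOW20} from a bound on the waiting time
for finite patterns. The restriction to dimension three was used to obtain a
single rotation $\gamma$, and to ensure in~\eqref{eq:tie} that this rotation
never appears together with a repeated eigenvalue. The algorithm itself does
not compute eigenvalues, as its search bound depends only on the length of
the input. Some of our intermediate estimates are cruder than those
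of~\cite{KOW20}: the threshold $N$, for instance, is doubly rather than
singly exponential. This does not affect the exponential-space bound, and we
have not addressed whether that bound is optimal.

\begin{thebibliography}{99}

\bibitem{AKKOW21}
S.~Almagor, T.~Karimov, E.~Kelmendi, J.~Ouaknine, and J.~Worrell.
Deciding $\omega$-regular properties on linear recurrence sequences.
\emph{Proc. ACM Program. Lang.}, 5(POPL), 2021.

\bibitem{AOW19}
S.~Almagor, J.~Ouaknine, and J.~Worrell.
The Semialgebraic Orbit Problem.
In \emph{STACS 2019}, pages 6:1--6:15, 2019.

\bibitem{AOW21}
S.~Almagor, J.~Ouaknine, and J.~Worrell.
First-order orbit queries.
\emph{Theory Comput. Syst.}, 65, 2021.

\bibitem{BKNOVW25}
V.~Berth\'e, T.~Karimov, J.~Nieuwveld, J.~Ouaknine, M.~Vahanwala, and
J.~Worrell.
The monadic theory of toric words.
\emph{Theoret. Comput. Sci.}, 2025. arXiv:2311.04895.

\bibitem{BG06}
E.~Bombieri and W.~Gubler.
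\emph{Heights in Diophantine Geometry}.
Cambridge University Press, 2006.

\bibitem{BMS06}
Y.~Bugeaud, M.~Mignotte, and S.~Siksek.
Classical and modular approaches to exponential Diophantine equations I.
Fibonacci and Lucas perfect powers.
\emph{Ann. of Math.}, 163:969--1018, 2006.

\bibitem{Can88}
J.~Canny.
Some algebraic and geometric computations in PSPACE.
In \emph{STOC 1988}, pages 460--467, 1988.

\bibitem{COW15}
V.~Chonev, J.~Ouaknine, and J.~Worrell.
The Polyhedron-Hitting Problem.
In \emph{SODA 2015}, pages 940--956, 2015.

\bibitem{KL86}
R.~Kannan and R.~J. Lipton.
Polynomial-time algorithm for the Orbit Problem.
\emph{J. ACM}, 33(4):808--821, 1986.

\bibitem{Kar23}
T.~Karimov.
\emph{Algorithmic Verification of Linear Dynamical Systems}.
PhD thesis, Saarland University, 2023. doi:10.22028/D291-41630.

\bibitem{KLOPVWW22}
T.~Karimov, E.~Lefaucheux, J.~Ouaknine, D.~Purser, A.~Varonka,
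M.~A. Whiteland, and J.~Worrell.
What's decidable about linear loops?
\emph{Proc. ACM Program. Lang.}, 6(POPL), 2022.

\bibitem{KOW20}
T.~Karimov, J.~Ouaknine, and J.~Worrell.
On LTL model checking for low-dimensional discrete linear dynamical systems.
In \emph{MFCS 2020}, LIPIcs 170, 2020.
Numbering refers to arXiv:2007.02911.

\bibitem{LB26}
F.~Lehr and F.~Bruse.
Finite convergence of the modal mu-calculus on almost-periodic words.
arXiv:2607.08181, 2026.

\bibitem{Mat00}
E.~M. Matveev.
An explicit lower bound for a homogeneous rational linear form in the
logarithms of algebraic numbers. II.
\emph{Izv. Math.}, 64(6):1217--1269, 2000.

\bibitem{MST84}
M.~Mignotte, T.~N. Shorey, and R.~Tijdeman.
The distance between terms of an algebraic recurrence sequence.
\emph{J. Reine Angew. Math.}, 349:63--76, 1984.

\bibitem{Sem80}
A.~L. Sem\"enov.
On certain extensions of the arithmetic of addition of natural numbers.
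\emph{Math. USSR-Izv.}, 15(2):401--418, 1980.

\bibitem{Sem84}
A.~L. Sem\"enov.
Logical theories of one-place functions on the set of natural numbers.
\emph{Math. USSR-Izv.}, 22(3):587--618, 1984.

\bibitem{Sil09}
J.~H. Silverman.
\emph{The Arithmetic of Elliptic Curves}.
Springer, second edition, 2009.

\bibitem{Vah26}
M.~Vahanwala.
Model checking for noisy toric words.
arXiv:2610.23463, 2026.

\bibitem{Ver85}
N.~K. Vereshchagin.
Occurrence of zero in a linear recursive sequence.
\emph{Math. Notes}, 38(2):609--615, 1985.

\end{thebibliography}

\end{document}
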